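# The type problem for random walks of circle packings: an exact criterion and the critical dimension 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubejko attached a reversible random walk to every circle packing. We give a necessary and sufficient geometric condition for this walk to be transient, with no assumption on the degrees or on the number of ends. We deduce that the walk is transient whenever the complement of the carrier has positive $2/3$-dimensional Hausdorff measure, and we show that the gauge $t^{2/3}$ is best possible. In particular, the converse of the recurrence theorem of Gurel-Gurevich and Seidel holds for triangulations with countably many ends and fails in general.

## 1. Introduction

Let $T$ be an infinite, connected, locally finite planar triangulation without boundary, with vertex set $V$. A *circle packing* of $T$ is a family of closed discs $D_v\subset\mathbb C$ with disjoint interiors and tangency graph $T$, such that joining the centres of tangent discs draws $T$ as a triangulation of a domain $\Omega$. This domain is the *carrier*. We write $z_v$, $r_v$ and $C_v$ for the centre, radius and boundary of $D_v$, and put
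$$K=\mathbb C\setminus\Omega .$$

Dubejko [D] gave the edge $uv$ the conductance
$$c(uv)=\frac{\rho_\tau+\rho_{\tau'}}{r_u+r_v},$$
where $\rho_\tau,\rho_{\tau'}$ are the inradii of the two faces containing $uv$. We call the associated random walk *the walk of the packing*. Always $c\le1$, and for bounded degree $c$ is also bounded below [D, Remark 3.2]. So for bounded degree this walk has the same type as simple random walk.

### Previous results

Recall that $K$ is *polar* (equivalently, $\Omega$ is parabolic) if no probability measure $\mu$ on $K$ has $\iint\log^+\frac1{|x-y|}\,d\mu\,d\mu<\infty$.

- For triangulations of an open disc, Dubejko [D, Theorem 1.1] showed that recurrence of simple random walk gives a packing with carrier $\mathbb C$. He also showed that a bounded degree triangulation packed in the unit disc is transient. See also He–Schramm [HS] and McCaughan [Mc].
- Gurel-Gurevich, Nachmias and Souto [GNS] allowed any number of ends: *for bounded degree*, the walk is recurrent if and only if $K$ is polar.
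- Without a degree bound, Gurel-Gurevich and Seidel [GS] proved that the walk of the packing is recurrent if $K$ is polar. In their introduction they raise the hope that the full equivalence of [GNS] holds for this walk. Towards the converse they record that a bounded carrier implies transience, by Dubejko's martingale argument.
- Transient planar graphs of bounded degree carry non-constant harmonic functions of finite energy ([BS], and [D, Theorem 1.2] for disc triangulations). Hutchcroft [H] identified the space of such functions, again for bounded degree.

To my knowledge, [GS] is the strongest previous result on the type of this walk for unbounded degree.

### New results

Let $B(x,r)$ be the open ball, let $|\cdot|$ denote area, and put
$$A(x,r)=B(x,r)\setminus\bigcup_{v:\ r_v\ge r}D_v .$$

**Theorem A (exact criterion).** *The walk of a circle packing is transient if and only if some Borel probability measure $\mu$ on $K$ satisfies*
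$$I(\mu):=\int_K\int_0^1\frac{\mu(B(x,r))}{|A(x,r)|}\,r\,dr\,d\mu(x)<\infty .$$

**Theorem B (sharp threshold).**

(i) *If $\mathcal H^{2/3}(K)>0$, the walk is transient.*

(ii) *Let $g$ be a Hausdorff gauge with $g(t)/t^{2/3}\to\infty$ as $t\to0$. There is a circle packing whose walk is recurrent and for which $K$ is a Cantor set with $\mathcal H^g(K)>0$.*

Taking $g(t)=t^{2/3}\log(1/t)$ for small $t$ gives a recurrent packing with $\dim_HK=2/3$. This $K$ is not polar, so the equivalence hoped for in [GS] is false.

**Theorem C (harmonic functions).** *If the walk $(X_n)$ is transient, then $z_{X_n}$ converges almost surely to a point of $K$ with non-atomic law, and the bounded harmonic functions of finite energy form an infinite-dimensional space.*

Theorem A contains the theorems of [GS] and [GNS]. Since $|A(x,r)|\le\pi r^2$, the quantity $\pi I(\mu)$ dominates the logarithmic energy, which gives [GS]. For bounded degree, the Ring Lemma [RS] gives $\varepsilon\in(0,1)$ with $d(K,D_v)\ge\varepsilon r_v$ for all $v$. Then $|A(x,r)|\ge\pi\varepsilon^2r^2$ on $K$, which gives [GNS].

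**Corollary.** *If $K\cup\{\infty\}$ has countably many components, the walk is recurrent if and only if $K$ is polar. In particular, for a triangulation of an open disc with arbitrary degrees, the walk is recurrent if and only if $\Omega=\mathbb C$.*

Indeed, either all components are points, so that $K$ is countable and hence polar, or $\mathcal H^1(K)>0$ and Theorem B(i) applies. By comparison of conductances, the Corollary contains [D, Theorem 1.1], and Theorem C contains [D, Theorem 1.2].

The new phenomenon is the *neck* between two nearly tangent discs of radius $R$. A set of diameter $r$ at the narrowest part of a neck is shielded by a resistance of order $R/r$ rather than $\log(R/r)$. The proofs show that necks are the only correction to classical potential theory. They use several standard ideas: the dyadic summation in Wolff's inequality [HW], Carleson's embedding theorem, and discrete extremal length as in [HS].

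## 2. Preliminaries

The symbols $\lesssim$ and $\asymp$ hide absolute constants. We write $\lambda D$ for the concentric dilate of a disc $D$, $ds$ for arc length, and $|\Gamma|$ for the length of an arc $\Gamma$.

Fix $o\in V$ and let $\mathcal E(f)=\sum_{uv}c(uv)(f(u)-f(v))^2$. The walk is recurrent if and only if $\inf\mathcal E(f)=0$, where the infimum is over finitely supported $f:V\to[0,1]$ with $f(o)=1$ [LP, Chapter 2].

For any family of discs with disjoint interiors, comparing areas gives
$$\sum_{v:\ d(x,D_v)\le\lambda r}\min(r_v,r)^2\le(\lambda+2)^2r^2 .\tag{2.1}$$

Each face $\tau=uvw$ consists of three circular sectors and an open *interstice*. Its incircle passes through the three tangency points, and $\rho_\tau^2=r_ur_vr_w/(r_u+r_v+r_w)$. Its angle at $z_v$ is $\alpha_{v\tau}=2\arctan(\rho_\tau/r_v)$. Hence, if $r_u\le r_v$,
$$\rho_\tau^2\le r_ur_v,\qquad \frac{\rho_\tau}{r_u+r_v}\le\frac{\rho_\tau}{r_v}\le\alpha_{v\tau}\le\frac{2\rho_\tau}{r_v}\le\frac{4\rho_\tau}{r_u+r_v},\qquad\alpha_{v\tau}\le\alpha_{u\tau}.\tag{2.2}$$
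It follows that the conductances at any vertex sum to at most $4\pi$ (the sharp bound $2\pi$ is in [GS]). So for every $m:V\to[0,\infty)$,
$$\sum_{uv}c(uv)\,(m(u)+m(v))^2\le8\pi\sum_vm(v)^2 .\tag{2.3}$$

For $u\ne v$, let $p_{uv}$ be the point of $C_v$ nearest to $z_u$. If $u\sim v$, this is the tangency point. We claim that
$$|z-p_{uv}|^2\le3\min(r_u,r_v)\,d(z,D_u)\qquad\text{if } z\in C_v\text{ and } d(z,D_u)\le r_u.\tag{2.4}$$
Indeed, with $L=|z_u-z_v|\ge r_u+r_v$, the cosine rule gives
$$(r_u+d(z,D_u))^2=(L-r_v)^2+\frac L{r_v}|z-p_{uv}|^2\ge r_u^2+\frac{r_u+r_v}{r_v}|z-p_{uv}|^2 ,$$
and the left side is at most $r_u^2+3r_u\,d(z,D_u)$.

## 3. Necks and a Poincaré inequality

Let $Y=\mathbb C\setminus\bigcup_v\operatorname{int}D_v$. This set contains $K$ and all the circles $C_v$. For $x\in Y$ and $r>0$ put
$$\kappa_{uv}(x,r)=\frac{d(x,D_u)+d(x,D_v)}r+\frac r{\min(r_u,r_v)},\qquad\kappa(x,r)=\min\Big\{1,\ \inf_{u\ne v}\kappa_{uv}(x,r)\Big\}.$$
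Clearly
$$\lambda^{-1}\kappa(x,r)\le\kappa(x,\lambda r)\le\lambda\kappa(x,r)\qquad(\lambda\ge1).\tag{3.1}$$
Fix $\Lambda=10^4$. Call $D_v$ *big for $(x,r)$* if $r_v\ge\Lambda r$ and $d(x,D_v)\le2r$.

### The local picture

Normalise so that $x=0$ and $r=1$. Suppose $D_u,D_v$ are big and their centres subtend the angle $\pi-\theta$ at $0$. Since $|z_u-z_v|\ge|z_u|+|z_v|-4$, the cosine rule gives
$$1-\cos\theta\le4/|z_u|+4/|z_v|\le8/\Lambda.$$
So $\theta$ is acute and $\sin\theta\le0.04$. In particular there are at most two big discs. Rotate so that the first, if there is one, has its centre on the negative imaginary axis. Use coordinates $(\xi,y)$.

Over $|\xi|\le2$, the top of the lower big disc is a graph $y=a(\xi)$, and the bottom of the upper one is a graph $y=b(\xi)$. Both graphs have slope at most $0.1$ in absolute value. If $D_v$ is the upper disc, then
$$1/r_v\le b''\le2/r_v,\qquad d(0,D_v)\le b(0)\le2\,d(0,D_v).$$
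The same holds for $-a$ and the lower disc. If both discs are present, then $a\le b$.

Put $a_*=\max(a,-1)$ and $b_*=\min(b,1)$, with $a_*=-1$ or $b_*=1$ if the corresponding disc is absent. The square $(-1,1)^2$ with the big discs removed is
$$G=\{(\xi,y):|\xi|<1,\ a_*(\xi)<y<b_*(\xi)\}.$$
It satisfies
$$A(0,1)\subset G\subset A(0,\Lambda).\tag{3.2}$$
Let $h=b_*-a_*$, and let $H$ and $h_{\min}$ be its maximum and minimum on $[-1,1]$. There are two cases.

*Wide case: $a_*=-1$ or $b_*=1$ somewhere in $[-1,1]$.* At that point $h\ge0.9$. Since $h$ is $0.2$-Lipschitz, $\frac12\le h\le2$ on $[-1,1]$.

*Narrow case: otherwise.* There are then two big discs $D_u,D_v$, and $h=b-a$ on $[-1,1]$. Let $R=\min(r_u,r_v)$. On $[-2,2]$ the function $b-a$ is non-negative, with second derivative in $[1/R,4/R]$. Taylor's formula gives
$$|G|\asymp h(0)+1/R\asymp\kappa_{uv}(0,1).\tag{3.3}$$
The chord of $b-a$ over $[-2,2]$ exceeds $b-a$ by between $0$ and $8/R$. An affine function that is non-negative on $[-2,2]$ varies by a factor of at most $3$ on $[-1,1]$. Hence
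$$H\le3h_{\min}+24/R .\tag{3.4}$$

In both cases $H\lesssim|G|$.

**Lemma 1.** *Let $x,x'\in Y$ and $r>0$.*

(a) *If $\kappa(x,r)<1/\Lambda$, there are exactly two big discs $D_u,D_v$, and $\kappa(x,r)=\kappa_{uv}(x,r)$.*

(b) *$|A(x,r)|\asymp r^2\kappa(x,r)>0$.*

(c) *If $|x-x'|\le\lambda r$, then $\kappa(x,r)$ and $\kappa(x',r)$ are comparable, with constants depending only on $\lambda$.*

(d) *If $r_w\le r$ and $d(x,D_w)\le10r$, then $\kappa(x,r)\gtrsim r_w/r$.*

*Proof.* Any pair with $\kappa_{uv}<1/\Lambda$ consists of big discs. This proves (a), and shows that $\kappa>0$.

In the local picture we have $|G|\asymp\kappa(0,1)$. Indeed, if $\kappa<1/\Lambda$, then $|a|,|b|\le0.2$ on $[-1,1]$, so (3.3) applies. If $\kappa\ge1/\Lambda$, then $|G|\asymp1$ in both cases. Now (b) follows from (3.1) and (3.2).

Part (c) follows from (b), (3.1) and the inclusion $A(x',r)\subset A(x,(\lambda+1)r)$.

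For (d), use the local picture at $(x,13r)$. The interior of $D_w$ lies in $G$, so $\kappa(x,13r)\gtrsim H\ge2r_w/(13r)$. ∎

### Extending functions to the plane

Let $f:V\to\mathbb R$ be finitely supported. In each face $\tau$ choose a vertex $w_\tau$ of smallest radius. Define $F=f(v)$ on $\operatorname{int}D_v$, $F=f(w_\tau)$ on the interstice of $\tau$, and $F=0$ elsewhere.

Then $F$ is a finite linear combination of indicators of discs and interstices. So it has bounded variation and compact support in $\Omega$. Its variation measure is $|DF|=\sum_vJ_v\,ds|_{C_v}$, where $J_v=|f(v)-f(w_\tau)|$ on the arc $C_v\cap\tau$. Put $j_v^2=r_v^{-1}\int_{C_v}J_v^2\,ds$. By (2.2),
$$\sum_vj_v^2=\sum_\tau\sum_{v\in\tau}\alpha_{v\tau}(f(v)-f(w_\tau))^2\le4\,\mathcal E(f).\tag{3.5}$$

**Lemma 2.** *For $x\in Y$ and $r>0$,*
$$\inf_{t\in\mathbb R}\int_{A(x,r)}|F-t|\ \lesssim\ r\sum_v\min\Big(1,\frac r{r_v}\Big)\int_{C_v\cap B(x,2r)}J_v\,ds .$$

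*Proof.* We work in the local picture and bound the integral over $G$. The set $G$ meets only circles of radius less than $\Lambda$. So $|DF|(G)$ is at most a constant times the right side.

Suppose first that $h_{\min}\ge H/6$. Then $(\xi,y)\mapsto(\xi,\,a_*(\xi)+yh(\xi)/H)$ maps $(-1,1)\times(0,H)$ onto $G$, and is bi-Lipschitz with absolute constants. On a rectangle with sides at most $2$, the $L^1$ Poincaré inequality holds with an absolute constant, by integration along horizontal and vertical segments. Hence $\inf_t\int_G|F-t|\lesssim|DF|(G)$.

Suppose next that $h_{\min}<H/6$. Then we are in the narrow case, and (3.4) gives $H\le48/r_v$, where $D_v$ is the smaller big disc. Integrating along the vertical segments of $G$, each of which ends on $C_v$, gives
$$\int_G|F-f(v)|\le H\Big(|DF|(G)+\int_{C_v\cap B(0,2)}J_v\,ds\Big).$$
This is the required bound. ∎

## 4. Dyadic squares and a Carleson estimate

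From now on, $Q$ ranges over the half-open dyadic squares of side $\ell_Q\le1$ that meet $K$. Choose $x_Q\in Q\cap K$ and put
$$\kappa_Q=\kappa(x_Q,\ell_Q),\qquad B_Q=B(x_Q,10\ell_Q),\qquad W(\mu)=\sum_Q\frac{\mu(Q)^2}{\kappa_Q}.$$
Lemma 1(c) and the inequality $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$, applied to nearby squares of equal size, give
$$\sum_Q\frac{\mu(Q)\,\mu(B(x_Q,25\ell_Q))}{\kappa_Q}\lesssim W(\mu).\tag{4.1}$$
By Lemma 1(b),
$$I(\mu)\asymp\int_K\int_0^1\frac{\mu(B(x,r))}{\kappa(x,r)}\,\frac{dr}r\,d\mu(x).\tag{4.2}$$
Splitting this integral into the pieces $x\in Q$, $r\in(\ell_Q/2,\ell_Q]$ and using (4.1) gives $I(\mu)\lesssim W(\mu)$. The pieces $x\in Q$, $r\in(2\ell_Q,4\ell_Q]$ show that the terms of $W(\mu)$ with $\ell_Q\le1/4$ sum to $\lesssim I(\mu)$.

We may always restrict $\mu$ to a compact set and renormalise. So **the condition of Theorem A holds if and only if $W(\mu)<\infty$ for some compactly supported probability measure $\mu$ on $K$.**

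Divide the vertices whose discs meet $B_Q$ into the set $V_Q^-$ of those with $r_v\le\ell_Q$ and the set $V_Q^+$ of those with $r_v>\ell_Q$. By (2.1) and Lemma 1(b),
$$\#V_Q^+\lesssim1,\qquad\sum_{v\in V_Q^-}r_v^2\lesssim|A(x_Q,12\ell_Q)|\lesssim\ell_Q^2\kappa_Q .\tag{4.3}$$
For $v\in V_Q^+$ let $\Gamma_{vQ}=C_v\cap B(x_Q,20\ell_Q)$. This is an open arc or the whole circle. Since $C_v$ meets $B_Q$, we have $\ell_Q\le|\Gamma_{vQ}|\lesssim\ell_Q$.

The next lemma controls the large discs in both directions of Theorem A.

**Lemma 3.** *Fix $v$, and let the sums run over the squares $Q$ with $v\in V_Q^+$. For all measurable $\phi\ge0$ on $C_v$ and all $a_Q\ge0$,*
$$\sum_Q\frac1{\kappa_Q}\Big(\frac1{r_v}\int_{\Gamma_{vQ}}\phi\,ds\Big)^2\lesssim\frac1{r_v}\int_{C_v}\phi^2\,ds,\tag{4.4}$$
$$\frac1{r_v}\int_{C_v}\Big(\sum_Qa_Q\mathbf 1_{\Gamma_{vQ}}\Big)^2ds\lesssim\sum_Qa_Q^2\kappa_Q .\tag{4.5}$$

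*Proof.* The two inequalities are dual, so it suffices to prove (4.4). We first show that for every arc $\Gamma\subset C_v$, including the whole circle,
$$\sum_{Q:\ \Gamma_{vQ}\subset\Gamma}\ell_Q^2/\kappa_Q\lesssim r_v|\Gamma| .\tag{4.6}$$

Let $\sigma=\min(|\Gamma|,r_v)$. Then $|\Gamma|\le2\pi\sigma$, and $\ell_Q\le\sigma$ for every square in the sum. The boxes $\Gamma_{vQ}\times(\ell_Q/(2\Lambda),\ell_Q/\Lambda]$ have bounded overlap and measure $\asymp\ell_Q^2$. On each of them $\kappa\asymp\kappa_Q$. So the sum is
$$\lesssim\int_0^{\sigma/\Lambda}\int_\Gamma\frac{ds(z)}{\kappa(z,t)}\,dt .$$
The region where $\kappa\ge1/\Lambda$ contributes at most $\sigma|\Gamma|\le r_v|\Gamma|$.

The disc $D_v$ is big for every $(z,t)$ in the integral. So at every other point, Lemma 1(a) gives a vertex $u$ with $\kappa=\kappa_{uv}$, and then $d(z,D_u)<t<\min(r_u,\sigma)$. Put $R_u=\min(r_u,r_v)$. By (2.4),
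$$\kappa(z,t)\ge\frac{|z-p_{uv}|^2+t^2}{3R_ut}.$$
The integral over $C_v$ of the reciprocal of the right side is $\lesssim R_u$. So the vertex $u$ contributes
$$\lesssim R_u\min(r_u,\sigma)\le\frac{r_v}\sigma\min(r_u,\sigma)^2 .$$
Only discs within distance $\sigma$ of $\Gamma$ occur. By (2.1), their total contribution is $\lesssim r_v\sigma$. This proves (4.6).

We finish with the usual proof of Carleson's embedding theorem. Let $\phi_Q$ be the mean of $\phi$ on $\Gamma_{vQ}$, and let $\phi^*$ be the uncentred Hardy–Littlewood maximal function on $C_v$. If $\phi_Q>\lambda$, then $\Gamma_{vQ}$ lies in one component of the open set $\{\phi^*>\lambda\}$. So (4.6) gives
$$\sum_{Q:\ \phi_Q>\lambda}\ell_Q^2/\kappa_Q\lesssim r_v\,|\{\phi^*>\lambda\}|.$$
Integrate against $2\lambda\,d\lambda$ and use the $L^2$ maximal inequality. The result is $\sum_Q\ell_Q^2\phi_Q^2/\kappa_Q\lesssim r_v\int\phi^2ds$, which is (4.4). ∎

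## 5. Theorem A: finite energy implies transience

Let $\mu$ be a compactly supported probability measure on $K$ with $W(\mu)<\infty$. Shrinking the packing by a power of $2$ leaves the walk unchanged and adds finitely many non-zero terms to $W$. So we may assume that $D_o\subset B(x,1)$ for all $x\in\operatorname{supp}\mu$.

Let $f:V\to[0,1]$ be finitely supported with $f(o)=1$. For $x\in\operatorname{supp}\mu$, let $F_n(x)$ be the mean of $F$ over $A(x,2^{-n})$. Then $F_0(x)\ge r_o^2$. Also $F_n(x)=0$ for large $n$, because $F$ has compact support in $\Omega$.

Let $Q\ni x$ have side $2^{-n}$. The nested sets $A(x,2^{-n-1})\subset A(x,2^{-n})$ both have area $\asymp\ell_Q^2\kappa_Q$. So Lemma 2 gives
$$|F_n(x)-F_{n+1}(x)|\lesssim\frac1{\ell_Q\kappa_Q}\sum_{v\in V_Q^-}r_vj_v+\frac1{\kappa_Q}\sum_{v\in V_Q^+}\frac1{r_v}\int_{\Gamma_{vQ}}J_v\,ds .$$
Sum over $n$ and integrate with respect to $\mu$. With $b_Q=\mu(Q)/(\ell_Q\kappa_Q)$, we obtain $r_o^2\lesssim S^-+S^+$, where
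$$S^-=\sum_vj_v\,r_v\sum_{Q:\,v\in V_Q^-}b_Q,\qquad S^+=\sum_Q\sum_{v\in V_Q^+}\frac{\mu(Q)}{\kappa_Q}\cdot\frac1{r_v}\int_{\Gamma_{vQ}}J_v\,ds .$$

By Cauchy–Schwarz, (4.3), (4.4) and (3.5), we have $(S^+)^2\lesssim W(\mu)\,\mathcal E(f)$.

For $S^-$, note that if $\ell_{Q'}\le\ell_Q$ and $V_Q^-\cap V_{Q'}^-\neq\emptyset$, then $Q'\subset B(x_Q,25\ell_Q)$. Expand the square and use (4.3), letting $Q'$ run over such squares:
$$\sum_vr_v^2\Big(\sum_{Q:\,v\in V_Q^-}b_Q\Big)^2\lesssim\sum_Qb_Q\sum_{Q'}b_{Q'}\ell_{Q'}^2\kappa_{Q'}=\sum_Qb_Q\sum_{Q'}\ell_{Q'}\mu(Q').$$
The last inner sum is at most $2\ell_Q\,\mu(B(x_Q,25\ell_Q))$. By (4.1), the whole expression is $\lesssim W(\mu)$. Cauchy–Schwarz and (3.5) now give $(S^-)^2\lesssim W(\mu)\,\mathcal E(f)$.

Thus $\mathcal E(f)\gtrsim r_o^4/W(\mu)$ for every such $f$, and the walk is transient. ∎

## 6. Theorem A: the converse

**Lemma 4.** *For each $x\in K\cup\{\infty\}$ there is a non-negative $m_x\in\ell^2(V)$ such that the infimum of $\sum_{w\in\gamma}m_x(w)$, over paths $\gamma$ from $o$ to $v$, tends to $\infty$ as $z_v\to x$.*

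*Proof.* If $x\in K$, consider the annuli $\{L\le|z-x|\le2L\}$ with $L=2^{-k}$. If $x=\infty$, consider $\{L\le|z|\le2L\}$ with $L=2^k$. Keep only those that separate $D_o$ from $x$.

Put $m^k(v)=\min(1,2r_v/L)$ if $D_v$ meets the $k$-th annulus, and $m^k(v)=0$ otherwise. A chain of discs crossing this annulus has $m^k$-sum at least $1$.

By (2.1), the $m^k$ are bounded in $\ell^2$. They tend to $0$ pointwise, hence weakly. By Mazur's lemma, for each $i\geq 1$ some finite convex combination of them has norm at most $2^{-i}$. Let $m_x$ be the sum of these combinations. ∎

Assume now that $W(\mu)=\infty$ for every compactly supported probability measure on $K$. This includes the case $K=\emptyset$. We construct edge lengths of finite energy for which every infinite self-avoiding path from $o$ has infinite length.

**Step 1: duality.** We claim that there are $a_Q\ge0$ with
$$\sum_Qa_Q^2\kappa_Q\le1,\qquad\sum_{Q:\ |x-x_Q|<2\ell_Q}a_Q=\infty\quad\text{for every }x\in K.\tag{6.1}$$
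Choose continuous functions $\psi_Q$ with $\mathbf 1_Q\le\psi_Q\le\mathbf 1_{B(x_Q,2\ell_Q)}$. Suppose that $K_k=K\cap\overline B(0,k)$ is non-empty. Let $\mathcal C\subset C(K_k)$ be the convex set of finite sums $\sum a_Q\psi_Q$ with $a_Q\ge0$ and $\sum a_Q^2\kappa_Q\le1$.

Suppose that $\mathcal C$ misses the open convex set $\{\phi:\phi>4^k\text{ on }K_k\}$. By Hahn–Banach, a non-zero functional separates the two sets. It is bounded below on the second set, so it is positive. After normalising, it is a probability measure $\mu$ with $\int\phi\,d\mu\le4^k$ for all $\phi\in\mathcal C$. This gives $W(\mu)\le16^k$, a contradiction.

So some element of $\mathcal C$, with coefficients $a^{(k)}$, exceeds $4^k$ on $K_k$. Then $a=\sum_{k\ge1}2^{-k}a^{(k)}$ satisfies (6.1), where $a^{(k)}=0$ if $K_k$ is empty.

**Step 2: the lengths.** Let $m_{\rm sph}(v)$ be the spherical diameter of $D_v$. It is square summable, because the sphere has finite area. Let
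$$m_*(v)=r_v\sup\{a_Q/\ell_Q:\ v\in V_Q^-\},$$
with $\sup\emptyset=0$. By (4.3), $\sum_vm_*(v)^2\lesssim\sum_Qa_Q^2\kappa_Q<\infty$. For an edge $uv$ with $r_u\le r_v$, put
$$\beta(uv)=\sum\{a_Q:\ r_u\le\ell_Q<r_v,\ p_{uv}\in B_Q\}.$$

We claim that $\sum c(uv)\beta(uv)^2<\infty$. It suffices to bound the sum of $(\rho_\tau/r_v)\beta(uv)^2$ over faces $\tau$ and edges $uv$ of $\tau$. Given $\tau$, write $\beta=\beta'+\beta''$, where $\beta'$ collects the terms with $\ell_Q\ge\rho_\tau$.

By (2.2), the arc $C_v\cap\tau$ has length between $\rho_\tau$ and $2\rho_\tau$. It ends at $p_{uv}$, so it lies in $\Gamma_{vQ}$ for each $Q$ occurring in $\beta'$. Hence
$$\frac{\rho_\tau}{r_v}(\beta')^2\le\frac1{r_v}\int_{C_v\cap\tau}\Big(\sum_{Q:\,v\in V_Q^+}a_Q\mathbf 1_{\Gamma_{vQ}}\Big)^2ds .$$
Each arc is used for at most two edges. By (4.5) and (4.3), these terms have finite sum.

In $\beta''$ there are boundedly many squares of each size. By Lemma 1(d), each has $1/\kappa_Q\lesssim\ell_Q/r_u$. So $\sum1/\kappa_Q\lesssim\rho_\tau/r_u$ over these squares. Cauchy–Schwarz and (2.2) give
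$$\frac{\rho_\tau}{r_v}(\beta'')^2\lesssim\frac{\rho_\tau^2}{r_ur_v}\sum_{Q\text{ in }\beta''}a_Q^2\kappa_Q\le\sum_{Q\text{ in }\beta''}a_Q^2\kappa_Q .$$
A given $Q$ occurs here only for faces whose inscribed disc meets $B_Q$ and has radius greater than $\ell_Q$. The inscribed discs have disjoint interiors, so by (2.1) there are boundedly many such faces. This proves the claim.

Put $m=m_{\rm sph}+m_*+m_\infty$, with $m_\infty$ from Lemma 4, and
$$\operatorname{len}(uv)=m(u)+m(v)+\beta(uv).$$
By (2.3) and the claim, $\sum c(uv)\operatorname{len}(uv)^2<\infty$.

**Step 3: all infinite paths are long.** Suppose that an infinite self-avoiding path $o=v_0,v_1,\dots$ has finite length. Because of $m_{\rm sph}$, its discs converge to a point $x$ of the sphere. Local finiteness gives $x\notin\Omega$, and $m_\infty$ rules out $x=\infty$. So $x\in K$ and $r_{v_i}\to0$.

For each dyadic $\ell<\min(r_o,1)$, let $Q_\ell$ maximise $a_Q$ among the boundedly many squares of side $\ell$ with $|x-x_Q|<2\ell$. By (6.1), $\sum_\ell a_{Q_\ell}=\infty$. Let $i$ be the last index with $r_{v_i}>\ell$, and let $p$ be the tangency point of $D_{v_i}$ and $D_{v_{i+1}}$.

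- If $|p-x|<8\ell$, then $a_{Q_\ell}$ is one of the summands of $\beta(v_iv_{i+1})$.
- Otherwise the later discs, all of radius at most $\ell$, cross the annulus $\{4\ell\le|z-x|\le8\ell\}$. Those that meet it belong to $V_{Q_\ell}^-$, and their radii sum to at least $2\ell$. So their $m_*$-sum is at least $2a_{Q_\ell}$. Each of them has distance between $2\ell$ and $8\ell$ from $x$, so it is used in this way for at most three values of $\ell$.

The length of the path is therefore $\gtrsim\sum_\ell a_{Q_\ell}=\infty$, a contradiction.

**Conclusion.** Let $\delta(v)$ be the $\operatorname{len}$-distance from $o$ to $v$. By Step 3 and König's lemma, $\{\delta<L\}$ is finite for every $L$. So $f_L=(1-\delta/L)^+$ is finitely supported. It has $f_L(o)=1$ and $\mathcal E(f_L)\le L^{-2}\sum c\cdot\operatorname{len}^2\to0$. The walk is recurrent, and Theorem A is proved. ∎

## 7. Proof of Theorem B(i)

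By Frostman's lemma [Ma, Theorem 8.8], there is a non-zero, compactly supported measure $\mu$ on $K$ with $\mu(B(x,r))\le r^{2/3}$ for all $x\in\mathbb C$ and $r>0$. We show that (4.2) is finite. The part where $\kappa\ge1/\Lambda$ clearly is.

If $\kappa(x,r)<1/\Lambda$, then $\kappa=\kappa_{uv}$ for a pair with $r_v\le r_u$, and
$$\delta:=d(x,D_u)+d(x,D_v)<r<r_v .$$
In particular $x\in2D_v$ and $d(D_u,D_v)<r_v$. By (2.1), only boundedly many $u$ can occur with a given $v$.

Apply (2.4) to the point of $C_v$ nearest to $x$. This gives $|x-p_{uv}|\le\delta+\sqrt{3r_v\delta}\le3\sqrt{r_v\delta}$. Hence
$$\kappa(x,r)\ge\frac{|x-p_{uv}|^2+r^2}{9r_vr}.$$
So the contribution of the pair $(u,v)$ to (4.2) is at most
$$9r_v\int_{2D_v}\int_0^\infty\frac{r^{2/3}\,dr}{|x-p_{uv}|^2+r^2}\,d\mu(x)\lesssim r_v\int_{2D_v}|x-p_{uv}|^{-1/3}\,d\mu(x).$$
The last integral is at most $\int_0^\infty\min(\mu(2D_v),\lambda^{-2})\,d\lambda=2\mu(2D_v)^{1/2}$.

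Only discs within distance $1$ of $\operatorname{supp}\mu$ occur. By (2.1), their radii are square summable. List them as $D_1,D_2,\dots$ with non-increasing radii. It remains to prove that
$$\sum_ir_i\,\mu(2D_i)^{1/2}<\infty.\tag{7.1}$$

Let $k_i=\#\{j\le i:2D_j\cap2D_i\ne\emptyset\}$. For each $j$ counted here, $D_i\subset5D_j$. Therefore, by (2.1),
$$\pi\sum_ir_i^2k_i^2\le\int\Big(\sum_j\mathbf 1_{5D_j}\Big)^2\lesssim\sum_j\ \sum_{i\ge j:\ 5D_i\cap5D_j\ne\emptyset}r_i^2\lesssim\sum_jr_j^2<\infty .$$
On the other hand, the $n$-th of the discs $2D_i$ that contain a given point has $k_i\ge n$. So
$$\sum_i\mu(2D_i)/k_i^2\le\mu(K)\sum_nn^{-2}<\infty.$$
Cauchy–Schwarz gives (7.1), and Theorem A gives transience. ∎

## 8. Proof of Theorem B(ii)

At each stage we place about $n^2$ necks of radius $1/n$ in an interstice. We then confine $K$ to a stretch of length somewhat less than $n^{-3}$ in each neck. These two exponents produce the dimension $2/3$.

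### Two finite packings

Let $E_j=\overline B(2j,1)$. Let $U_0$ be the image under $w\mapsto1/w$ of the set $\{|\operatorname{Im}w|<1,\ \operatorname{Re}w>2\}\setminus E_1$. It is the interstice between the discs $\overline B(\pm i/2,1/2)$ and the image of $E_1$.

Every interstice $U$ has a *chart*: a Möbius map $\Phi$ taking $U_0$ and its three discs to $U$ and its three discs. The *distortion* of $\Phi$ is $\max|\Phi'|/\min|\Phi'|$ over $\overline U_0$. Möbius maps satisfy
$$|\Phi(z)-\Phi(z')|^2=|\Phi'(z)|\,|\Phi'(z')|\,|z-z'|^2 .$$
So a chart of bounded distortion multiplies distances in $\overline U_0$ by a factor $\asymp\operatorname{diam}U$.

**The neck packing.** For $N\ge2$, insert in $U_0$ the images of $E_2,\dots,E_{2N}$ under $w\mapsto 1/w$. This subdivides $U_0$ into discs and triangular interstices. Fix a Möbius map $\chi$ from $U_0$ onto the bounded interstice between $E_0$, $E_1$ and $\{\operatorname{Im}w\ge1\}$. For $N\le j<2N$, the maps
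$$\varphi_j=1/(\chi+2j)$$
are charts of $N$ interstices of this packing. The formula shows the following.

- $|\varphi_j'|\asymp N^{-2}$ on $\overline U_0$, and $\varphi_j(U_0)\subset B(0,1/N)$.
- Each point of $\varphi_j(U_0)$ is within distance $\lesssim N^{-2}$ of both sides of $U_0$ that meet at $0$.
- A set of diameter $t$ meets $\lesssim1+tN^2$ of these interstices.

**Lemma 5 (the bulk packing).** *There is $\eta>0$ with the following property. For every large $n$, some finite packing subdivides $U_0$ into discs and triangular interstices, among which are $q_n\asymp n^2$ marked interstices. Each marked interstice has distance at least $\eta$ from $\partial U_0$, and is bounded by three discs of radii $\asymp1/n$ lying in $\overline U_0$.*

*Proof.* Take a triangular piece of the triangular lattice with $n$ vertices on each side. Add three mutually adjacent outer vertices, each joined to all the vertices of one side. The result is a triangulation of the sphere. By the Koebe–Andreev–Thurston theorem [S] and a Möbius normalisation, it has a packing in which the outer discs are the three discs bounding $U_0$ and all other discs lie in $\overline U_0$. Thus $\sum r_v^2\lesssim1$, where the sum is over lattice vertices.

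Fix two of the three lattice directions. The two lattice lines in these directions through any vertex form a connected family of discs touching all three outer discs. The outer discs have no common point, so the radii in this family sum to $\gtrsim1$. Summing over the at least $n^2/2$ vertices counts each disc at most $2n$ times. Hence $\sum r_v\gtrsim n$.

The radii below $\varepsilon/n$ and the radii above $1/(\varepsilon n)$ contribute $\lesssim\varepsilon n$ to this sum. So for a small absolute $\varepsilon$, there are $\gtrsim n^2$ radii in $[\varepsilon/n,1/(\varepsilon n)]$. By area, only $\lesssim(\eta+1/n)n^2$ of the corresponding discs come within $2\eta$ of $\partial U_0$. For a small absolute $\eta$ and large $n$, we can discard these and keep $\gtrsim n^2$.

All lattice vertices have degree at most $6$. By the Ring Lemma [RS], adjacent lattice vertices therefore have comparable radii. Mark one interstice next to each remaining disc. No interstice is marked more than three times, and for large $n$ the marked interstices have the stated properties. ∎

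By compactness, the marked interstices have charts $\psi_1,\dots,\psi_{q_n}$ with $|\psi_i'|\asymp1/n$ on $\overline U_0$. By area, a set of diameter $t$ meets $\lesssim1+(tn)^2$ of them.

### The construction

Start with the regular hexagonal packing of the plane, scaled so that its interstices have diameter $1$. One of these interstices is the *cell* of generation $0$, and has *mass* $1$.

Inductively, each cell $U$ of generation $k$ is an interstice with a diameter $d$, a mass $M\le d^{2/3}$, and a chart $\Phi$ of distortion at most $\Delta$. Here $\Delta$ is an absolute constant. We take it larger than the distortion of the first chart, and larger than twice the product of the distortions of any $\psi_i$ and any $\varphi_j$.

Given $U$, put
$$L=\lceil(k+1)/M\rceil,\qquad N=Ln^2,$$
where $n=n(U)$ is chosen below. Insert in $U$ the image under $\Phi$ of the bulk packing. Then insert the image under each $\Phi\psi_i$ of the neck packing.

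The *children* of $U$ are the $q_nN$ interstices $\Phi\psi_i\varphi_j(U_0)$. They are cells of generation $k+1$, each of mass $M/(q_nN)$. The $N$ children with the same $i$ form a *cluster*. Each child has diameter $\asymp d/(nN^2)=d/(L^2n^5)$ and mass $\asymp M/(Ln^4)$. It has distance at least $\eta'd$ from $\partial U$, where $\eta'\in(0,1)$ is absolute.

Choose $n$ so large that the following hold.

1. $|\Phi'|$ varies by a factor of at most $2$ on each $\psi_i(\overline U_0)$. Then the charts of the children have distortion at most $\Delta$.
2. Each child has diameter at most $d/2$, and mass at most the $2/3$ power of its diameter. This is possible because $4>10/3$.
3. $g(t)\ge M(L/d)^{2/3}\,t^{2/3}$ for all $t\le d/n$.

Let $K$ be the set of points that lie in a cell of every generation. The closure of each child lies inside its open parent, so $K$ is a Cantor set.

For the same reason, each disc acquires neighbours at only finitely many stages, so all degrees are finite. Each insertion subdivides one face into finitely many faces. A point outside $K$ has a neighbourhood that misses all cells of some generation, and so it lies in a disc or in an interstice that is never subdivided. A point of $K$ lies in neither. The limit is therefore a circle packing of a locally finite triangulation, with carrier $\mathbb C\setminus K$.

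### The walk is recurrent

Let $\nu$ be any probability measure on $K$. Let $Z$ be a cluster inside a cell of generation $k$, and write $N_Z$ for the corresponding value of $N$.

The diameter of $Z$ is at most $t_Z=Cd/(nN_Z)$, with $C$ absolute. Each $x\in Z\cap K$ is within distance $\lesssim d/(nN_Z^2)$ of two discs of radius $\asymp d/n$. So for $r\in[2t_Z,4t_Z]$ we have $B(x,r)\supset Z$ and $\kappa(x,r)\lesssim1/N_Z$.

For large $k$ we have $4t_Z\le1$. Summing over the clusters of this generation, (4.2) and Cauchy–Schwarz give
$$I(\nu)\gtrsim\sum_ZN_Z\,\nu(Z)^2\ge\Big(\sum_Z\frac1{N_Z}\Big)^{-1}.$$
The clusters inside one cell contribute $q_n/N\lesssim1/L\le M/(k+1)$ to the last sum, and the masses of the cells of generation $k$ add up to $1$. Hence $I(\nu)\gtrsim k+1$ for all large $k$, so $I(\nu)=\infty$. By Theorem A, the walk is recurrent.

### The set $K$ has positive $\mathcal H^g$-measure

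The masses define a probability measure $\mu$ on $K$. Let $x\in K$, let $0<t<\eta'$, and put $B=\overline B(x,t)$. Let $U$ be the last cell containing $x$ whose diameter $d$ satisfies $t<\eta'd$. Then $B\subset U$ and $t\gtrsim d/(nN^2)$.

If $t\ge d/n$, then $B$ meets $\lesssim(tn/d)^2$ clusters of $U$. So
$$\mu(B)\lesssim M(t/d)^2\le M(t/d)^{2/3}\le t^{2/3}.$$

If $t<d/n$, then $B$ meets boundedly many clusters, and $\lesssim tnN^2/d$ children in each. Using $\min(1,y)\le y^{2/3}$ and condition 3, we get
$$\mu(B)\lesssim\frac M{n^2}\min\Big(1,\frac{tnN}d\Big)\le\frac M{n^2}\Big(\frac{tLn^3}d\Big)^{2/3}=M(L/d)^{2/3}t^{2/3}\le g(t).$$

Thus $\mu(\overline B(x,t))\lesssim g(t)$ for all $x\in K$ and all small $t$. The mass distribution principle gives $\mathcal H^g(K)>0$. ∎

## 9. Proof of Theorem C

We follow the strategy of Benjamini and Schramm [BS], with (2.3) and Lemma 4 in place of the degree bound. We use the following theorem ([ALP]; see also [LP, Theorem 9.11] and [H, §1.2]). *On a transient network, if $\mathcal E(f)<\infty$, then $f(X_n)$ converges almost surely to a finite limit, and $v\mapsto\mathbb E_v[\lim f(X_n)]$ is harmonic and has finite energy.*

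Let $\phi$ be Lipschitz on the Riemann sphere. By (2.3) applied to $m_{\rm sph}$, the function $v\mapsto\phi(z_v)$ has finite energy. Taking for $\phi$ the three coordinate functions of the sphere shows that $z_{X_n}$ converges almost surely. By transience, the limit $\zeta$ lies in $K\cup\{\infty\}$.

Fix $x\in K\cup\{\infty\}$, and let $f$ be the distance from $o$ for the edge lengths $m_x(u)+m_x(v)$. By (2.3), $f$ has finite energy. By Lemma 4, $f(X_n)\to\infty$ on the event $\{\zeta=x\}$. So this event has probability zero. Hence $\zeta\in K$ almost surely, and its law has no atoms.

For Lipschitz $\phi$, the function $h_\phi(v)=\mathbb E_v[\phi(\zeta)]$ is bounded, harmonic and of finite energy. By martingale convergence, $h_\phi(X_n)\to\phi(\zeta)$ almost surely. So $h_\phi=0$ only if $\phi$ vanishes on the support of the law of $\zeta$. That support is infinite, so the functions $h_\phi$ span an infinite-dimensional space. ∎
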